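\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}

\title{Sharp growth of negative powers for contractions without invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed subset $E$ of the unit circle and every regular sequence $(u_n)$, we determine whether a Hilbert-space contraction $T$ with $\sigma(T)=E$ and $\|T^{-n}\|=O(u_n)$ must have a nontrivial invariant subspace. We also determine which regular bounds on positive and negative powers force an invariant subspace for an arbitrary invertible operator. In particular, the theorems of Wermer (1952) and Atzmon (1980) are sharp on Hilbert space. The main new ingredient is a contraction semigroup which has no nontrivial invariant subspace and decays at any prescribed rate.
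\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex, operators are bounded, and subspaces are closed. An operator, or a family of operators, on a Hilbert space of dimension greater than one is \emph{transitive} if it has no nontrivial invariant subspace. Call a sequence $u_n\ge1$ \emph{regular} if $\log u_n/\log n$ and each of the sequences $n^{-\alpha}\log u_n$, $\alpha>0$, are eventually monotone. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $E\subset\T$ be closed and nonempty, and let $(u_n)$ be regular. There is a transitive Hilbert-space contraction $T$ with $\sigma(T)=E$ and $\|T^{-n}\|=O(u_n)$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $E$ is a point and $n^{-1/2}\log u_n\to\infty$.
\item $E$ is an arc of length strictly between $0$ and $2\pi$, and $\sum n^{-2}\log u_n=\infty$.
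\end{enumerate}
\end{theorem}

A bound on the negative powers measures how far a contraction is from being unitary. Esterle's conjecture, proved independently by Ransford \cite{Ransford} and Verreault \cite{Verreault}, says that for each closed null set $E$ some unbounded rate of growth is slow enough to force $T$ to be unitary. For $E=\{1\}$, the condition $\log\|T^{-n}\|=o(\sqrt n)$ already gives $T=I$ \cite{Atzmon,Zarrabi}. Theorem~\ref{thm:main} locates the opposite threshold, at which all invariant subspaces can disappear. For $E=\{1\}$ the two thresholds turn out to be adjacent.

The conditions in Theorem~\ref{thm:main} come from three classical results. Let $T$ be an invertible operator on a Hilbert space.
\begin{itemize}
\item[(W)] If $\sum_{n\in\mathbb Z}(1+n^2)^{-1}\log^+\|T^n\|<\infty$ and $\sigma(T)$ has more than one point, then $T$ has a nontrivial invariant subspace (Wermer \cite{Wermer}; see \cite[Chapter 5]{CF} for this form).
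\item[(A)] If $\|T^n\|=O(n^k)$ and $\|T^{-n}\|=O(e^{c\sqrt n})$ as $n\to+\infty$, for some $k$ and $c$, then $T$ is a scalar or has a nontrivial hyperinvariant subspace (Atzmon \cite{Atzmon}).
\item[(B)] If $\|T\|\le1$ and $\T\subset\sigma(T)$, then $T$ has a nontrivial invariant subspace (Brown, Chevreau and Pearcy \cite{BCP}).
\end{itemize}
Thus, for regular bounds, these results and the Riesz decomposition account for every case in which an invariant subspace is guaranteed. We also show that neither hypothesis in (A) can be relaxed.

\begin{theorem}\label{thm:two-sided}
Let $(u_n)$ and $(v_n)$ be regular. There is no invertible transitive Hilbert-space operator $T$ with $\|T^n\|=O(v_n)$ and $\|T^{-n}\|=O(u_n)$ if and only if one of $\log u_n$, $\log v_n$ is $O(\log n)$ and the other is $O(\sqrt n)$.
\end{theorem}

Transitive operators on Hilbert space were first constructed only recently \cite{Claude}; see \cite{Tao} for an exposition. Badea \cite{Badea} gave quasinilpotent examples whose powers decay arbitrarily fast along a subsequence. The closest earlier work is that of Kmita and Lizama \cite{KL}, who proved that points and proper arcs are exactly the subsets of $\T$ that occur as spectra of transitive contractions. Their example with spectrum $\{1\}$ has a resolvent of infinite order, so it does not satisfy $\log\|T^{-n}\|=O(n^\alpha)$ for any $\alpha<1$.

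We obtain all our examples from one construction. For a Hilbert space $K$, write $L^2(K)=L^2([0,1);K)$, and let operators on $K$ act pointwise on $L^2(K)$. Given a contraction $Q$ on $K$, extend each $f\in L^2(K)$ to $(-\infty,1)$ by the rule $f(r-1)=Qf(r)$, and put
$$
        (S_Q(t)f)(r)=f(r-t),\qquad t\ge0,\quad 0\le r<1.
$$
This is a strongly continuous contraction semigroup, which we call the \emph{suspension} of $Q$. For integers $k\ge0$ and $0\le s<1$,
\begin{equation}\label{eq:susp}
        S_Q(k+s)=Q^kS_Q(s),\qquad \|S_Q(s)-S_{Q'}(s)\|\le\|Q-Q'\|.
\end{equation}

\begin{theorem}\label{thm:semigroup}
For every positive sequence $(\eps_k)_{k\ge1}$ there is a contraction $Q$ on a separable infinite-dimensional Hilbert space such that $\|Q^k\|\le\eps_k$ for all $k\ge1$ and the semigroup $S_Q$ is transitive.
\end{theorem}

In particular, $\|S_Q(t)\|\le\eps_k$ for $t\ge k$. The operator $Q$ is transitive as well, because $L^2(M)$ is invariant under $S_Q$ whenever $M$ is invariant under $Q$.

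\subsection*{Remark}
The matrices of Lemma~\ref{lem:step} and the averaging over copies in Section~\ref{sec:limit} are due to \cite{Claude}. We follow the presentation in \cite{Badea} and reprove what we need. The additions in Section~\ref{sec:semigroup} are the choice of each perturbation after the next dimension has been fixed, which controls every power, and the passage to suspensions through Titchmarsh's theorem. In Section~\ref{sec:class}, the renorming is a continuous version of Rota's \cite{Rota}. The idea of spreading a one-point spectrum over an arc by a conformal map comes from \cite{FPS,KL}, and our quantitative map is in the spirit of Beurling's examples \cite{Beurling} for Levinson's $\log\log$ theorem.

\section{Proof of Theorem \ref{thm:semigroup}}\label{sec:semigroup}

A \emph{block} is a cyclic nilpotent operator $A$ with $\|A\|<1$ on a finite-dimensional Hilbert space $K$. Put
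$$
        \calB(A)=\{X\in A^2\C[A]:\|X\|\le1\}.
$$
The summands of $K^D$ are numbered $0,\dots,D-1$, and $A^{(D)}=A\oplus\dots\oplus A$. We always regard $K$ as a subspace of $K^D$ by means of the isometry
\begin{equation}\label{eq:embed}
        v\mapsto 2^{-1/2}(v,0,\dots,0,v).
\end{equation}

\subsection{Blocks and their suspensions}
In the first lemma, it is essential that $D$ does not depend on $\delta$.

\begin{lemma}\label{lem:step}
Let $A$ be a block on a space $K$ of dimension $d$, and let $\gamma>0$. There is an integer $D\ge2d+2$ such that, for every $\delta>0$, some block $A'$ on $K^D$ has the following properties.
\begin{enumerate}[(i)]
\item $\|A'-A^{(D)}\|\le\delta$.
\item If $X_-,X_+\in\calB(A)$, then $X_-\oplus0\oplus\dots\oplus0\oplus X_+$ is within $\gamma$ of an element of $\calB(A')$.
\item The range of $(A')^{d^2}$ is orthogonal to the first summand, and its kernel contains the last summand.
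\end{enumerate}
\end{lemma}

\begin{proof}
By finite dimensionality, we can write $X_\pm=A^2p_\pm(A)$, where $p_\pm$ belong to a bounded set of polynomials of degree at most $d$ which depends only on $A$. For operators $U,V$ put
$$
        \Phi(U,V)=\tfrac12(V^2-UV)p_-(U)+\tfrac12(V^2+UV)p_+(U).
$$
On the set $\|U\|\le1$, $\|V\|\le3$, this expression is Lipschitz in each variable, with a constant $L$ depending only on $A$. Fix $0<\tau\le1$ with $2L\tau\le\gamma/4$.

Let $P_m$ be the Taylor polynomial of order $d$ of $(1-z^2)^{-1/m}$ at the origin. Since $P_m\to1$ as $m\to\infty$, for large $m$ we have $P_m(z)=\prod_{i=1}^d(1-a_iz)$ with $|a_i|\le\tau$. Form a list $w_0,\dots,w_{D-1}$ with $w_0=-1$ and $w_{D-1}=1$, whose other entries are the $a_i$, each taken $m$ times, and enough zeros to make $D\ge2d+2$. Then
\begin{equation}\label{eq:cong}
        \prod_{j}(1-w_jz)=(1-z^2)P_m(z)^m\equiv1\pmod{z^d}.
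\end{equation}
Define $W$ on $K^D$ by
$$
        (Wv)_j=w_jAv_j+\tau v_{j-1},\qquad v_{-1}=0.
$$
This is a triangular matrix over the commutative ring $\C[A]$. By \eqref{eq:cong} and $A^d=0$, its characteristic polynomial $\prod_j(\lambda-w_jA)$ equals $\lambda^D$. The Cayley--Hamilton theorem gives $W^D=0$.

Let $e$ be cyclic for $A$, and put $g_{ij}=(A^{(D)})^iW^j(e,0,\dots,0)$. For $j<D$, this vector is supported in the summands $0,\dots,j$, and its $j$th component is $\tau^jA^ie$. Hence the $g_{ij}$ with $0\le i<d$ and $0\le j<D$ form a basis, while $g_{dj}=g_{iD}=0$. For $c>0$ define
$$
        A'g_{ij}=g_{i+1,j}\quad(i<d-1),\qquad A'g_{d-1,j}=c\,g_{0,j+1}.
$$
Then $A'$ is cyclic and nilpotent, $(A')^d=cW$, and $A'\to A^{(D)}$ as $c\to0$. Choose $c$ so small that $\|A'\|<1$, (i) holds, and $L\|A'-A^{(D)}\|\le\gamma/4$.

Put $Z=(-A)\oplus0\oplus\dots\oplus0\oplus A$. Then $\|W-Z\|\le2\tau$ and
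$$
        \Phi(A^{(D)},Z)=X_-\oplus0\oplus\dots\oplus0\oplus X_+.
$$
The operator $X=\Phi(A',W)$ belongs to $(A')^2\C[A']$ and is within $\gamma/2$ of this contraction. Dividing $X$ by $\max\{1,\|X\|\}$ proves (ii).

Finally, $(A')^{d^2}=c^dW^d$. We have $(W^dv)_0=(-A)^dv_0=0$, and $W$ leaves the last summand invariant and acts there as $A$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:detect}
Let $A'$ be as in Lemma~\ref{lem:step}, and let $\calF$ be a finite-dimensional subspace of $L^2(K)\subset L^2(K^D)$. There is $\mu>0$ such that
$$
        \int_2^{dD}|\langle S_{A'}(t)f,g\rangle|\,dt\ge\mu
$$
whenever each of $f,g\in L^2(K^D)$ is within $1/2$ of some unit vector of $\calF$.
\end{lemma}

\begin{proof}
Let $e'$ be cyclic for $A'$, and put $e_k=(A')^ke'$ for $0\le k<dD$. Associate with $f,g$ the scalar functions $F,G\in L^2(\R)$, supported in $[0,dD]$, which are given by
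$$
        f(r)=\sum_kF(r+k)e_k,\qquad G(r+k)=\langle e_k,g(r)\rangle,\qquad 0\le r<1.
$$
From the definition of the suspension, $(S_{A'}(t)f)(r)=\sum_kF(r+k-t)e_k$. Therefore
\begin{equation}\label{eq:conv}
        \langle S_{A'}(t)f,g\rangle=\int_\R F(r-t)G(r)\,dr,\qquad t\ge0.
\end{equation}

By \eqref{eq:embed}, the first component of $f$ and the last component of $g$ have norm at least $2^{-1/2}-1/2>0$. The range of $(A')^{d^2}$ is spanned by the $e_k$ with $k\ge d^2$, and its kernel by those with $k\ge dD-d^2$. So Lemma~\ref{lem:step}(iii) gives
$$
        \inf\supp F<d^2,\qquad \sup\supp G>dD-d^2.
$$
Titchmarsh's theorem \cite{Titchmarsh} states that the convex hulls of the supports of compactly supported integrable functions add under convolution. The support of the right side of \eqref{eq:conv} thus has right endpoint
$$
        \sup\supp G-\inf\supp F\in(dD-2d^2,\,dD]\subset(2,dD].
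$$
Hence the integral in the statement is positive for every admissible pair $(f,g)$.

Suppose that it tends to zero along admissible pairs $(f_j,g_j)$. Since the unit sphere of $\calF$ is compact, we may assume that these converge weakly to an admissible pair $(f,g)$. If $h$ is bounded, measurable and supported in $[2,dD]$, then \eqref{eq:conv} gives
$$
        \int h(t)\langle S_{A'}(t)f_j,g_j\rangle\,dt
        =\iint_{[0,dD]^2}h(r-r')F_j(r')G_j(r)\,dr'\,dr.
$$
The kernel is Hilbert--Schmidt, so we can pass to the weak limits. We obtain $\langle S_{A'}(t)f,g\rangle=0$ on $[2,dD]$, which has just been excluded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semigroup}}\label{sec:limit}
Start with $K_0=\C$, $A_0=0$ and $d_0=1$. At stage $n\ge1$, make the following choices in order. Choose $\gamma_n>0$. Lemma~\ref{lem:step}, applied to $A_{n-1}$, supplies $D_n$; put $K_n=K_{n-1}^{D_n}$ and $d_n=\dim K_n$. Now choose $\delta_n>0$, and let $A_n$ be the resulting block. Let $\calF_n$ consist of the $K_{n-1}$-valued functions which are constant on the dyadic intervals of length $2^{-n}$, and let $\mu_n$ be the constant of Lemma~\ref{lem:detect} for $A_n$ and $\calF_n$.

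For $n\ge0$, let $L_n\ge1$ be such that every element of $\calB(A_n)$ is $q(A_n)$ for a polynomial $q(z)=\sum q_jz^j$ with $\sum j|q_j|\le L_n$. Writing $\eta_n=\sum_{j>n}\delta_j$, we arrange that
\begin{align}
        \sum_{j>n}\gamma_j&\le\frac{\mu_n}{12d_n}, && n\ge1,\label{eq:gamma}\\
        L_n\eta_n\le\gamma_{n+1},\qquad d_n\eta_n&\le\min_{1\le k\le d_{n+1}}\eps_k, && n\ge0.\label{eq:delta}
\end{align}
This is possible because $\mu_n$ and $d_n$ are known before $\gamma_{n+1}$ is chosen, while $L_n$, $\gamma_{n+1}$ and $d_{n+1}$ are known before $\delta_{n+1}$ is chosen.

Let $K$ be the completion of $\bigcup K_n$. An operator $X$ on $K_n$ extends to $K_{n+1}$ as $X^{(D_{n+1})}$, and by iteration to $K$. We keep the same letter for the extension. Extension preserves products, adjoints and norms, and $K_N$ reduces $X$ for all $N\ge n$. The contractions $A_n$ therefore converge in norm to a contraction $Q$ on $K$, with $\|Q-A_n\|\le\eta_n$. If $d_n\le k<d_{n+1}$, then \eqref{eq:delta} gives
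$$
        \|Q^k\|\le\|Q^{d_n}-A_n^{d_n}\|\le d_n\eta_n\le\eps_k.
$$

Suppose that $S_Q$ is not transitive. Then there are unit vectors $\xi,\zeta\in L^2(K)$ with
\begin{equation}\label{eq:orth}
        \langle S_Q(t)\xi,\zeta\rangle=0,\qquad t\ge0.
\end{equation}
The spaces $\calF_n$ increase and have dense union. Fix $n$ and unit vectors $a,b\in\calF_n$ with $\|\xi-a\|\le1/4$ and $\|\zeta-b\|\le1/4$. For $N>n$, let $f,g$ be the projections of $\xi,\zeta$ onto $L^2(K_N)$.

The space $K_N$ is an orthogonal sum of copies of $K_n$. Index by $\omega\in\{-,+\}^{N-n}$ those copies which are reached by taking the first or the last summand at every step, and write $\mathbb E$ for the average over $\omega$. Let $f_\omega\in L^2(K_n)$ be $2^{(N-n)/2}$ times the component of $f$ in the copy $\omega$, and use the same notation for other vectors. By \eqref{eq:embed}, $a_\omega=a$. Hence
$$
        \mathbb E\|f_\omega-a\|^2\le\|f-a\|^2\le\tfrac1{16},
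$$
and likewise for $g$ and $b$. By Chebyshev's inequality, at least half of the indices satisfy both $\|f_\omega-a\|\le1/2$ and $\|g_\omega-b\|\le1/2$. Lemma~\ref{lem:detect} now yields a time $k+s\in[2,d_n]$, with $k\ge2$ an integer and $0\le s<1$, such that
$$
        \mathbb E\,|\langle A_n^kS_{A_n}(s)f_\omega,g_\omega\rangle|\ge\frac{\mu_n}{2d_n}.
$$
Let $C$ be the operator on $K_N$ which acts as $\lambda_\omega A_n^k$ on the copy $\omega$ and as zero on the remaining copies. For suitable unimodular numbers $\lambda_\omega$,
\begin{equation}\label{eq:lower}
        \langle CS_{A_n}(s)f,g\rangle\ge\frac{\mu_n}{2d_n}.
\end{equation}

Each $\lambda_\omega A_n^k$ belongs to $\calB(A_n)$. Merge these operators in pairs, one level at a time, using Lemma~\ref{lem:step}(ii). The norm of a direct sum is the largest of the norms, so step $j$ adds at most $\gamma_j$ to the error. We obtain $X\in\calB(A_N)$ with
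$$
        \|X-C\|\le\gamma_{n+1}+\dots+\gamma_N.
$$
Write $X=q(A_N)$ as in the definition of $L_N$. By \eqref{eq:susp} and \eqref{eq:delta},
$$
        \|q(Q)S_Q(s)-XS_{A_n}(s)\|\le L_N\eta_N+\eta_n\le\gamma_{N+1}+\gamma_{n+1}.
$$
Since $L^2(K_N)$ reduces the contraction $XS_{A_n}(s)$, we also have
$$
        |\langle XS_{A_n}(s)\xi,\zeta\rangle-\langle XS_{A_n}(s)f,g\rangle|\le\|\xi-f\|\,\|\zeta-g\|.
$$
But $\langle q(Q)S_Q(s)\xi,\zeta\rangle=0$ by \eqref{eq:susp} and \eqref{eq:orth}. Together with \eqref{eq:gamma} and \eqref{eq:lower}, the last three estimates give
$$
        \frac{\mu_n}{2d_n}\le\frac{\mu_n}{4d_n}+\|\xi-f\|\,\|\zeta-g\|.
$$
Here $n$ is fixed, and the last term tends to zero as $N\to\infty$. This contradiction completes the proof. \qed

\section{Proof of the classification}\label{sec:class}

Put $\Pi_\rho=\{z:\Re z>\rho\}$. We use the Sz.-Nagy--Foias calculus in the following form \cite[Chapter III]{SNF}. If $S$ is a strongly continuous contraction semigroup on a Hilbert space and $S(t)\to0$ strongly, there is a unital contractive homomorphism $h\mapsto h[S]$ on $H^\infty(\Pi_0)$ which sends $e^{-tz}$ to $S(t)$. It is continuous from the weak-star topology to the weak operator topology.

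From now on, $S=S_Q$ is given by Theorem~\ref{thm:semigroup}, with $\eps_k\le e^{-(k+1)^2}$. Thus $\|S(t)\|\le e^{1-t^2}$, and
\begin{equation}\label{eq:kappa}
        \kappa(\rho):=\Big(1+2\rho\int_0^\infty e^{2\rho t}\|S(t)\|^2\,dt\Big)^{1/2}=O(e^{\rho^2}),\qquad\rho\to\infty.
\end{equation}
Our contractions will be of the form $\phi[S]$.

\begin{lemma}\label{lem:calculus}
Let $\phi:\Pi_0\to\D$ be holomorphic, and let $T=\phi[S]$.
\begin{enumerate}[(i)]
\item If $|\phi-\lambda|\ge m>0$ on $\Pi_\rho$, where $\rho>0$, then $T-\lambda$ is invertible and $\|(T-\lambda)^{-n}\|\le\kappa(\rho)m^{-n}$ for $n\ge1$.
\item If $\phi(x_j)\to\lambda$ for some real sequence $x_j\to+\infty$, then $\lambda\in\sigma(T)$.
\item If every $e^{-tz}$, $t\ge0$, is a bounded pointwise limit on $\Pi_0$ of polynomials in $\phi$, then $T$ is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define a Hilbert norm by
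$$
        \|f\|_\rho^2=\|f\|^2+2\rho\int_0^\infty e^{2\rho t}\|S(t)f\|^2\,dt,
$$
so that $\|f\|\le\|f\|_\rho\le\kappa(\rho)\|f\|$. Since $\|S(t)f\|$ is nonincreasing,
$$
        e^{2\rho s}\|S(s)f\|^2\le\|f\|^2+2\rho\int_0^se^{2\rho t}\|S(t)f\|^2\,dt.
$$
This says that $\widetilde S(s)=e^{\rho s}S(s)$ is a contraction for the new norm. It also tends to zero. The identity $h[S]=h(\cdot+\rho)[\widetilde S]$ holds for the exponentials $e^{-tz}$. Their span is weak-star dense, so it holds on $H^\infty(\Pi_0)$. Therefore $(\phi(\cdot+\rho)-\lambda)^{-n}[\widetilde S]$ is the inverse of $(T-\lambda)^n$, and it has norm at most $m^{-n}$ for $\|\cdot\|_\rho$.

(ii) For $x>0$ let $b_x(z)=(z-x)/(z+x)$. Then
$$
        b_x[S]=I-2x\int_0^\infty e^{-xt}S(t)\,dt.
$$
As $Q$ is quasinilpotent, there are unit vectors $v$ with $\|Qv\|$ arbitrarily small. Take $f(r)=e^{xr}v$. Up to a pointwise error of at most $2e^x\|Qv\|$, the function $b_x[S]f$ equals
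$$
        e^{xr}\Big(1-2x\int_0^re^{-2xt}\,dt\Big)v=e^{-xr}v,
$$
whose norm is $e^{-x}\|f\|$. So there is a unit vector $f_x$ with $\|b_x[S]f_x\|\le2e^{-x}$. Write $\phi-\phi(x)=gb_x$, where $\|g\|_\infty\le2$. Then $\|(T-\phi(x))f_x\|\le4e^{-x}$, and (ii) follows.

(iii) The hypothesis makes each $S(t)$ a weak operator limit of polynomials in $T$. Every invariant subspace of $T$ is then invariant under $S$.
\end{proof}

For arcs, we need a conformal map onto a thin region which winds back and forth along the arc while approaching it at a prescribed rate.

\begin{lemma}\label{lem:map}
Let $E=\{e^{i\theta}:0\le\theta\le a\}$, where $0<a<2\pi$. Let $Y:\R\to(0,\infty)$ be nonincreasing, with $\log Y$ $1$-Lipschitz and $\int_0^\infty Y=\infty$. There is a holomorphic function $\phi:\Pi_0\to\D$ with the following properties.
\begin{enumerate}[(i)]
\item $|\phi(z)|\ge\exp\big(-5Y(\tfrac14\log|z+1|)\big)$.
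\item $\dist(\phi(z),E)\to0$ as $z\to\infty$, and every point of $E$ is a limit of $\phi(x_j)$ for some real sequence $x_j\to+\infty$.
\item Every $e^{-tz}$, $t\ge0$, is a bounded pointwise limit on $\Pi_0$ of polynomials in $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first draw a zigzag and then make it analytic. Define $0=s_0<s_1<\cdots$ by
$$
        2^{-j-2}\int_{s_j}^{s_{j+1}}Y(s)\,ds=a.
$$
The $s_j$ exist because $\int_0^\infty Y=\infty$, and they tend to infinity. Let $x$ be continuous with $x(0)=0$, and put
$$
        y(s)=2^{-j}Y(s),\qquad x'(s)=(-1)^jy(s)/4,\qquad s_j\le s<s_{j+1}.
$$
For $s<0$, put $y(s)=Y(0)$ and $x'(s)=Y(0)/4$. Thus $x$ traverses $[0,a]$ on each $[s_j,s_{j+1}]$, while $y\le Y$ and $y$ decreases to zero. The Stieltjes measures of $x'$ and $y$ satisfy
\begin{equation}\label{eq:var}
        |dx'|\le\tfrac34|dy|.
\end{equation}
Indeed, the ratio is $3/4$ at the jumps $s_1,s_2,\dots$ and $1/4$ elsewhere.

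On the strip $\Sigma=\{|\Im\zeta|<1/2\}$, put
$$
        k(\zeta)=\frac1{2\cosh^2\zeta},\qquad h(\zeta)=\tfrac12\Im\tanh\zeta.
$$
For $\zeta=\xi+i\eta$ we have $|k|=(\cosh2\xi+\cos2\eta)^{-1}$, $h=\frac12|k|\sin2\eta$, and $|\arg k|\le2|\eta|<1$. Hence
\begin{equation}\label{eq:kernel}
        |h|\le\tfrac12|k|\le\Re k,\qquad |k|\le2e^{-2|\xi|}.
\end{equation}
Also $\partial_\xi h=\Im k$ and $\int_\R k(\zeta-s)\,ds=1$. Define
$$
        \Psi(\zeta)=\int_\R k(\zeta-s)\big(x(s)+iy(s)\big)\,ds,\qquad\zeta\in\Sigma.
$$
Integration by parts gives
\begin{align*}
        \Im\Psi(\zeta)&=\int\Re k(\zeta-s)\,y(s)\,ds+\int h(\zeta-s)\,x'(s)\,ds,\\
        \Im\Psi'(\zeta)&=\int\Re k(\zeta-s)\,dy(s)+\int h(\zeta-s)\,dx'(s).
\end{align*}
In the first formula, use \eqref{eq:kernel}, $|x'|=y/4$ and $y(s)\le Y(\xi)e^{|\xi-s|}$ to obtain
\begin{equation}\label{eq:height}
        0<\Im\Psi(\zeta)\le5Y(\Re\zeta).
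\end{equation}
In the second, $dy$ is a nonzero negative measure, so \eqref{eq:var} and \eqref{eq:kernel} give $\Im\Psi'<0$. Integrating $\Psi'$ along segments shows that $\Psi$ is injective on $\Sigma$. Finally, $x'$ and $y$ are bounded and vanish at $+\infty$. By dominated convergence,
\begin{equation}\label{eq:track}
        \Psi(\zeta)-x(\Re\zeta)\to0\qquad\text{uniformly as }\Re\zeta\to+\infty.
\end{equation}

Choose $s_*\ge0$ so large that $\Re\Psi(\zeta)$ stays in an interval of length less than $2\pi$ when $\Re\zeta>s_*-1$, and set
$$
        \phi(z)=\exp\Big(i\Psi\big(s_*+\tfrac14\log(z+1)\big)\Big).
$$
Since $\pi/8<1/2$, this is an injective holomorphic map of $\Pi_{-1/2}$ into $\D$. Properties (i) and (ii) follow from \eqref{eq:height} and \eqref{eq:track}.

For (iii), consider the compact set $\Lambda=E\cup\phi(\overline{\Pi_0})$. The complement of $E$ in the Riemann sphere is homeomorphic to the plane, so collapsing $E$ to a point produces a sphere. By (ii), the image of $\Lambda$ in this sphere is a homeomorphic copy of the closed disc $\overline{\Pi_0}\cup\{\infty\}$. An embedded closed disc does not separate the sphere, and hence $\Lambda$ has connected complement. For such a compact set, the Farrell--Rubel--Shields theorem \cite[Section VI.5]{Gamelin} states that every bounded holomorphic function on the interior is a bounded pointwise limit of polynomials. The interior of $\Lambda$ lies between $\phi(\Pi_0)$ and $\phi(\overline{\Pi_0})$, so we may apply this to $\exp(-t\phi^{-1})$.
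\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that such a contraction exists. Riesz projections show that $E$ is connected, and (B) excludes $E=\T$. If $E$ is a nondegenerate arc, then (W) gives (b). If $E$ is a point, then (A) shows that $n^{-1/2}\log u_n$ is unbounded, and regularity gives (a).

For the converse, we are free to rotate $E$. Assume (a), with $E=\{1\}$; regularity is not needed in this case. In choosing $S$, require in addition that
$$
        \eps_k\le e^{-k}\inf_{n\ge1}u_n^{1/2}e^{-2(k+1)\sqrt n}.
$$
The infimum is positive by (a). For $k\ge1$ and $k\le t<k+1$, we then have $e^{2\sqrt n\,t}\|S(t)\|\le e^{-k}u_n^{1/2}$. Consequently
$$
        \kappa(2\sqrt n)^2\le1+4\sqrt n\,\big(e^{4\sqrt n}+u_n\big).
$$
Let $\phi(z)=(z-1)/(z+1)$ and $T=\phi[S]$. As $\phi$ maps $\Pi_0$ conformally onto $\D$, Fej\'er means provide the approximation in Lemma~\ref{lem:calculus}(iii), and $T$ is a transitive contraction. Since $\phi\to1$ at infinity, Lemma~\ref{lem:calculus}(i) gives $\sigma(T)=\{1\}$. For $\rho\ge2$, we have $|\phi|\ge(\rho-1)/(\rho+1)\ge e^{-4/\rho}$ on $\Pi_\rho$. Taking $\rho=2\sqrt n$, we get
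$$
        \|T^{-n}\|\le\kappa(2\sqrt n)\,e^{2\sqrt n}\le u_n^{1/2}e^{O(\sqrt n)}=O(u_n).
$$

Now assume (b), and write $\ell_n=\log u_n$. The sequence $n^{-15/16}\ell_n$ is unbounded, so it is eventually positive and nondecreasing. If $\ell_n/n$ is eventually nondecreasing, replace $\ell_n$ by an eventually smaller sequence $cn$, where $c>0$. We may thus assume that, for $n\ge n_0$, the sequence $\ell_n/n$ is positive and nonincreasing and $n^{-15/16}\ell_n$ is nondecreasing. Define
$$
        Y\big(\tfrac1{16}\log n\big)=\frac{\ell_n}{10n},\qquad n\ge n_0,
$$
with $\log Y$ linear between these points and constant to their left. The two monotonicity conditions say that $\log Y$ is nonincreasing and $1$-Lipschitz. Moreover,
$$
        \int_0^\infty Y(s)\,ds\ge\frac1{160}\sum_{n>n_0}\frac{\ell_n}{n^2}=\infty.
$$
Let $\phi$ be given by Lemma~\ref{lem:map}, and put $T=\phi[S]$. By Lemma~\ref{lem:calculus}, $T$ is a transitive contraction with $\sigma(T)=E$. For $n\ge n_0$ and $\rho=n^{1/4}$, Lemma~\ref{lem:map}(i) gives $|\phi|\ge e^{-\ell_n/(2n)}$ on $\Pi_\rho$. Using \eqref{eq:kappa} and $\ell_n/\sqrt n\to\infty$, we conclude that
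\[
        \|T^{-n}\|\le\kappa(n^{1/4})\,e^{\ell_n/2}=O\big(e^{\sqrt n+\ell_n/2}\big)=O(u_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-sided}]
If the stated condition holds, apply (A) to $T$ or to $T^{-1}$. These two operators have the same hyperinvariant subspaces.

Suppose that the condition fails. If $\log v_n=O(\log n)$, then $n^{-1/2}\log u_n\to\infty$, and the contraction of Theorem~\ref{thm:main}(a) is the required example. If $\log u_n=O(\log n)$, exchange the two sequences and take the inverse of that contraction. The inverse is transitive, because an operator with spectrum $\{1\}$ is a norm limit of polynomials in its inverse.

In the remaining case, regularity shows that $m_n=\min\{u_n,v_n\}$ grows faster than every power of $n$. Apply Theorem~\ref{thm:semigroup} with $\eps_k=\inf_{n\ge1}m_nn^{-k}>0$, and put $T=e^Q$. The operator $Q$ is quasinilpotent, so $Q=\log T$ is a norm limit of polynomials in $T$. Hence $T$ is transitive, and
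\[
        \|T^{\pm n}\|\le1+\sum_{k\ge1}\frac{n^k\eps_k}{k!}\le e\,m_n.\qedhere
\]
\end{proof}

\end{document}
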